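\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}

\title{\textbf{Bid-Ask Spreads from Candlestick Wicks}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Bid-ask spreads are routinely estimated from daily open, high, low and close prices. With $n$ days of data, the standard estimators have an error of order $n^{-1/2}$ at best, and most have an error of order $n^{-1/4}$ when the spread is small. This paper determines how precisely the spread can be measured. In Roll's model with stochastic volatility and about $m$ randomly timed trades a day, the minimax rate is $\max\{n^{-1},(nm)^{-1/3}\}$. I attain it by locating a kink in the density of the high-open return, without knowledge of $m$, and I prove a matching lower bound. For spreads that change from day to day, a cross-moment of the return and the high gives a second estimator. It allows for leverage effects, is asymptotically normal, and is rate-optimal for liquid assets.
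\end{abstract}

\section{Introduction}

The bid-ask spread is the basic measure of trading costs. Quotes are unavailable or expensive for many markets and periods, so spreads are often inferred from daily prices. \citet{roll} did so with the autocovariance of close-to-close returns, and \citet{harris} showed that the resulting estimates are very noisy. \citet{cs} and \citet{ar} brought in daily highs and lows. More recently, \citet{agk} corrected for infrequent trading and combined moment conditions in all four prices with variance-minimizing weights. These estimators are built from sample averages of fixed functions of the data, so their error over $n$ days is of order $n^{-1/2}$ at best. All but that of \citet{cs} target the squared spread, which makes the error of order $n^{-1/4}$ when the spread is small. For liquid assets, \citet{jz} find that low-frequency measures are strongly contaminated by volatility. Whether this imprecision is a property of the estimators or of the data has remained open. To my knowledge, neither a lower bound nor an estimator faster than $n^{-1/2}$ is available.

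This paper answers the question. I consider Roll's model with stochastic volatility and with trades that arrive at random, about $m$ times a day. When the spread is measured in units of daily volatility, the minimax rate for estimating it from $n$ daily candlesticks is
\begin{equation}\label{eq:rate}
\delta_{n,m}=\max\Big\{\frac1n,\ \frac1{(nm)^{1/3}}\Big\}.
\end{equation}
This is faster than $n^{-1/2}$ when $m$ is large relative to $\sqrt n$, and it equals $n^{-1}$ once $m\ge n^2$. Take one year of data on a stock with $2\%$ daily volatility and $10{,}000$ trades a day. Ignoring constants, $n^{-1/4}$, $n^{-1/2}$ and $\delta_{n,m}$ then correspond to about $50$, $13$ and $1.5$ basis points.

The approach comes from \citet{simsek}, who treats highs and lows as functionals of a Brownian path and combines them with returns to sharpen spot regressions. That paper assumes prices free of microstructure noise. I turn its idea to the noise itself. The object of interest is the high-open return, which I call the wick. I show that its density rises steeply just below the spread and levels off exactly at the spread. A coarse-to-fine search for this kink attains \eqref{eq:rate}. The same shape restriction yields a test that is valid in finite samples.

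A sharp kink requires a constant spread, so I also treat spreads that vary across days below a bound $y$. Here I use a cross-moment of the return and the wick, whose mean is determined by optional stopping. Only days with short wicks contribute to its variance. It estimates the average spread with a sampling error of order $\sqrt{y/n}$, and volatility may depend on the price path. Finally, I prove lower bounds for both problems. They rest on a closed-form likelihood for the candlestick when the daily variance is exponentially distributed.

The paper is related to three literatures. The first is the work on spreads cited above, together with the Bayesian and semiparametric treatments of closing prices in \citet{hasbrouck} and \citet{clsy}. The second is range-based volatility estimation, which began with \citet{parkinson} and \citet{gk}. Within it, \citet{cpv} correct the range for bid-ask bounce. The optional stopping identity that I use is classical. It underlies the martingales of \citet{ay} and is close to the moment used by \citet{rs}. The third is change-point estimation, where the rates $n^{-1}$ for a jump and $n^{-1/3}$ for a kink are familiar from \citet{korostelev} and \citet{raimondo}. What is new is that the spread is such a change point, that its strength is governed by $m$, and that the rest of the candlestick cannot improve the rate.

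On the technical side, the closest work is \citet{bjr}, who describe the minimum of noisy prices through a Feynman--Kac formula. I use the same device. They estimate volatility, and \citet{bgj} estimate noise parameters, from complete intraday records. Here only four prices a day are observed.

Section \ref{sec:setup} sets out the model. Section \ref{sec:est} constructs the estimators, Section \ref{sec:inf} turns to inference, and Section \ref{sec:opt} gives the lower bounds. Section \ref{sec:con} concludes, and the appendix contains the proofs.

\section{Setup and Notation}\label{sec:setup}

\subsection{The Price Process}

There are $n$ days, and $\F_{i-1}$ denotes the information available before day $i$. During trading hours the efficient log price is a continuous martingale. A change of clock leaves a candlestick unchanged, so I run each day on the clock of its quadratic variation. I drop the day index where possible.

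A day carries a filtration $(\G_t)_{t\ge0}$ with $\F_{i-1}\subset\G_0$, a standard $(\G_t)$-Brownian motion $B$ and a stopping time $V$. The efficient price is $X_0+B_t$ for $0\le t\le V$, so $V$ is the integrated variance of the day. Trades take place at times $0=T_0<T_1<\cdots$ and log prices
\begin{equation}
Y_j=X_0+B_{T_j}+\epsilon_j .
\end{equation}
The pairs $(T_j,\epsilon_j)_{j\ge1}$ form a marked point process with predictable compensator $\mu_t\,dt\,\nu(de)$. The probability law $\nu$ is $\F_{i-1}$-measurable. The opening error $\epsilon_0$ is $\G_0$-measurable and has law $\nu$ given $\F_{i-1}$. All processes are continued beyond $V$, and the variables of day $i$ are $\F_i$-measurable. Overnight returns are unrestricted.\footnote{Without an overnight return, a close and the next open would be consecutive trades. That is a different observation scheme.}

Fix a constant $A\ge10$. Below, $K$ denotes a positive constant that depends only on $A$ and may change from line to line.

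\begin{assumption}\label{a1}
For some $m\ge1$ and every day $i$:
\begin{itemize}
\item[(i)] $m/A\le\mu_t\le Am$ for all $t$;
\item[(ii)] $\nu$ has mean zero, is supported on $[-s_i/2,s_i/2]$, and gives mass at least $1/A$ to each endpoint.
\end{itemize}
\end{assumption}

The number $s_i$ is the spread on day $i$. Roll's model has $\epsilon_j=\pm s_i/2$ with equal probabilities, in which case the quoted and effective spreads coincide. Assumption \ref{a1} also permits trades inside the quotes. Units are chosen so that $V$ is of order one, and $m$ is then the order of the daily number of trades.

\subsection{Observation Scheme and Candlestick Returns}

Let $N=\max\{j:T_j\le V\}$. The open, high, low and close are the first, largest, smallest and last of $Y_0,\dots,Y_N$. Nothing else is observed. The candlestick returns of day $i$ are
\begin{equation}
r_i=Y_N-Y_0,\qquad h_i=\max_{j\le N}Y_j-Y_0,\qquad \ell_i=\min_{j\le N}Y_j-Y_0 .
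\end{equation}
The estimators below use $h_i$ and $r_i$. By symmetry, $-\ell_i$ and $-r_i$ would serve equally well.

\section{Candlestick-based Estimation}\label{sec:est}

\subsection{The Distribution of the Wick}

I begin with a constant spread and exogenous volatility.

\begin{assumption}\label{a2}
There is $s\in[0,1]$ such that, on every day, $s_i=s$ and:
\begin{itemize}
\item[(i)] $V$ and the path of $\mu$ are $\G_0$-measurable, they are independent of $\epsilon_0$ given $\F_{i-1}$, and $|\mu_t-\mu_u|\le Am|t-u|$;
\item[(ii)] given $\F_{i-1}$, the event $V\le A$ has probability at least $1/A$, and the restriction of the law of $V$ to $[0,1/A)$ has a density bounded by $A$.
\end{itemize}
\end{assumption}

This covers constant volatility, volatility that clusters across days, and intraday patterns in volatility and trading. Part (ii) holds, for example, whenever $1/A\le V\le A$.

If a day opens at the bid, the next purchase prints about $s$ above the open. Wicks shorter than $s$ are therefore rare on such days, whereas longer wicks meet no such obstacle. The next result makes this precise.

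\begin{proposition}\label{p:wick}
Under Assumptions \ref{a1} and \ref{a2}, the function $G_i(u)=\Prob(h_i\le u\mid\F_{i-1})$ has the following properties.
\begin{itemize}
\item[(i)] $K^{-1}m^{-1/2}\le G_i(0)\le Km^{-1/2}$. On $(0,\infty)$ the derivative $G_i'$ is Lipschitz and bounded by $K$.
\item[(ii)] Almost everywhere on $(0,\infty)$ we have $G_i''=S_i+R_i$, where $|R_i|\le K$, $S_i\ge0$, and
\[
S_i(u)=0\ \text{ for } u\ge s,\qquad S_i(u)\ge K^{-1}\sqrt m\ \text{ for } s-m^{-1/2}<u<s .
\]
\item[(iii)] If $\mu$ is constant within each day, then $R_i\le0$.
\end{itemize}
\end{proposition}

The density of the wick thus has a slope of order at least $\sqrt m$ just below $s$, and a bounded slope above $s$. At resolutions coarser than $m^{-1/2}$ this looks like a jump. At finer resolutions it looks like a kink. These two regimes produce the two terms in \eqref{eq:rate}.

\subsection{Estimating a Constant Spread}

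To detect a rise in the density, I compare the counts in adjacent bins of width $\eta$:
\begin{equation}
\widehat D(t,\eta)=\frac1n\sum_{i=1}^n\big(\one\{t+\eta<h_i\le t+2\eta\}-\one\{t<h_i\le t+\eta\}\big).
\end{equation}
Let $N_0$ be the number of days with $h_i=0$. Proposition \ref{p:wick}(i) suggests the estimate $\widehat m=n^2/(N_0+1)^2$. Call $t$ \emph{active at scale $\eta$} if $\widehat D(t,\eta)>\widehat\theta(\eta)$, where
\begin{equation}
\widehat\theta(\eta)=\Big[\eta\min\{1,\eta\sqrt{\widehat m}\}\,\big(\sqrt{\eta/n}+\eta^2\big)\Big]^{1/2}.
\end{equation}
This threshold is the geometric mean of the size of the signal and the size of the error.

Put $\eta_j=2^{-j}n^{-1/4}$, and let $J$ be the first index with $\eta_J\le1/n$. At step $0$, the candidates are the multiples of $\eta_0/2$ in $[0,1]$. At step $j\ge1$, they are the nonnegative multiples of $\eta_j/2$ in $[t_{j-1}-\eta_j,\,t_{j-1}+2\eta_j]$. At each step, $t_j$ is the largest candidate that is active at scale $\eta_j$. If none is active, $t_j$ is the smallest candidate. The estimator is $\widehat s=t_J$. It depends on neither $m$ nor $A$.

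\begin{proposition}\label{p:const}
For every $\alpha>0$ there are constants $L$ and $n_0$, depending only on $\alpha$ and $A$, such that under Assumptions \ref{a1} and \ref{a2},
\[
\Prob\big(|\widehat s-s|>L\,\delta_{n,m}\big)\le\alpha\qquad\text{whenever } n\ge n_0 \text{ and } m\ge n_0 .
\]
\end{proposition}

\subsection{Estimating an Average of Varying Spreads}

Now let the spread change from day to day, and let volatility and trading respond to prices.

\begin{assumption}\label{a3}
For a known $y\in[1/n,1]$ and every day, $s_i\le y$. Moreover, $V_-\le V\le V_+$ for $\G_0$-measurable variables satisfying $\E[V_-^{-1/2}+V_+^{3/2}\mid\F_{i-1}]\le A$.
\end{assumption}

The target is $\bar s_n=n^{-1}\sum_is_i$. When a trade first prints more than $y$ above the open, it is typically a purchase, and the efficient price lies $s_i/2$ below it. Because the efficient price is a martingale, the close also falls about $s_i/2$ short of that level on average. This suggests averaging $(y-r_i)\one\{h_i>y\}$, but that variable has a variance of order one. Adding the return, whose mean is close to zero, gives
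\begin{equation}
\xi_i=y-(y-r_i)\one\{h_i\le y\},\qquad \widetilde s=\frac2n\sum_{i=1}^n\xi_i .
\end{equation}
The return now enters only on the few days with a short wick.

\begin{proposition}\label{p:vary}
Under Assumptions \ref{a1} and \ref{a3}, for $p\in\{2,4\}$,
\begin{equation}\label{eq:moments}
\big|\E[\xi_i\mid\F_{i-1}]-s_i/2\big|\le K(y^2+m^{-1/2}),\qquad \E[|\xi_i|^p\mid\F_{i-1}]\le K(y+m^{-1/2}).
\end{equation}
Consequently, $\E|\widetilde s-\bar s_n|\le K\big(\sqrt{y/n}+y^2+m^{-1/2}\big)$.
\end{proposition}

The first term dominates when $y\le n^{-1/3}$ and $m\ge n/y$, that is, for small spreads and frequent trading. In this range the error $\sqrt{y/n}$ is of smaller order than $n^{-1/2}$.

\section{Inference on Spreads}\label{sec:inf}

For a constant spread, consider the hypothesis $H_0:s\le s_0$. Fix $\eta>0$ and an integer $k$. Take the first $k$ wicks that fall in $(s_0,s_0+2\eta]$, or all of them if there are fewer. Let $Z$ count those that exceed $s_0+\eta$. Large values of $Z$ indicate a rising density and are evidence against $H_0$. As in the fixed-$k$ approach of \citet{bll} and \citet{simsek}, the number of observations used need not be large. For varying spreads, I studentize $\widetilde s$.

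\begin{proposition}\label{p:inf}
\begin{itemize}
\item[(i)] Suppose that Assumptions \ref{a1} and \ref{a2} hold and that $\mu$ is constant within each day. Under $H_0$, and for every $n$, the count $Z$ is stochastically dominated by the binomial law with parameters $k$ and $1/2$.
\item[(ii)] Suppose that Assumptions \ref{a1} and \ref{a3} hold along a sequence with $ny\to\infty$, $ny^3\to0$ and $my/n\to\infty$. If $(ny)^{-1}\sum_i\E[\xi_i^2\mid\F_{i-1}]$ converges in probability to a positive constant, then
\[
\frac{n(\widetilde s-\bar s_n)}{2\sqrt{\sum_i\xi_i^2}}\ \xrightarrow{d}\ \mathcal N(0,1).
\]
\end{itemize}
\end{proposition}

Binomial critical values therefore control the size of the test in finite samples, without any estimate of volatility or trading intensity.

\section{Optimality}\label{sec:opt}

The two estimators discard most of each candlestick, as well as all relations between days. The next result shows that nothing is lost in terms of rates.

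\begin{proposition}\label{p:lower}
There is $c>0$ such that the following holds for all large $n$, all $m\ge1$, and every estimator $\check s$ based on the full sequence of open, high, low and close prices.
\begin{itemize}
\item[(i)] In some model satisfying Assumptions \ref{a1} and \ref{a2}, $\Prob(|\check s-s|\ge c\,\delta_{n,m})\ge1/4$.
\item[(ii)] Let $1/n\le y\le n^{-1/3}$. In some model satisfying Assumptions \ref{a1} and \ref{a3}, we have $\Prob(|\check s-\bar s_n|\ge c\sqrt{y/n})\ge1/4$.
\item[(iii)] If $m\ge4\log n$ and $\check s$ uses only opens and closes, then (i) holds with $n^{-1/4}$ in place of $\delta_{n,m}$.
\end{itemize}
\end{proposition}

Propositions \ref{p:const} and \ref{p:lower}(i) identify \eqref{eq:rate} as the minimax rate for a constant spread. Propositions \ref{p:vary} and \ref{p:lower}(ii) identify $\sqrt{y/n}$ as the minimax rate for the average spread when $y\le n^{-1/3}$ and $m\ge n/y$. Part (iii) shows that the gain over $n^{-1/4}$ is due to the extremes.

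\begin{remark}
Parts (i) and (ii) are proved in Roll's model with known $m$ and exponentially distributed daily variance. I do not prove them for the subclass with constant volatility. The rates are also worst-case rates: when $m<\sqrt n$ and $s$ is bounded away from zero, moment estimators can be more precise than $\delta_{n,m}$. For varying spreads outside the range just stated, the minimax rate remains open.
\end{remark}

\section{Conclusion}\label{sec:con}

Daily candlesticks contain much more information about the bid-ask spread than the usual moment conditions extract. That information is concentrated in the days with short wicks. Using it gives the minimax rate $\max\{n^{-1},(nm)^{-1/3}\}$ for a constant spread, and a simple rate-optimal estimator of the average spread of a liquid asset.

The analysis is theoretical. Like Roll's model, it treats the open as an ordinary trade and abstracts from the price grid and from serial dependence in order flow. These features would have to be addressed in empirical work.

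\appendix
\renewcommand{\thesection}{Appendix \Alph{section}}
\renewcommand{\thesubsection}{\Alph{section}.\arabic{subsection}}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section{}

I use the following consequence of L\'evy's arcsine law. For $\lambda,v>0$,
\begin{equation}\label{eq:arcsine}
\E\exp\Big(-\lambda\int_0^v\one\{B_u>0\}\,du\Big)=\int_0^1\frac{e^{-\lambda vx}}{\pi\sqrt{x(1-x)}}\,dx\le\frac K{\sqrt{\lambda v}}.
\end{equation}

\subsection{Proof of Proposition \ref{p:wick}}

In Steps 1--3, I condition on $\G_0$. Then $V$, $\mu$ and $\nu$ are fixed, and the trades form a marked Poisson process independent of $B$. Put $\Psi(x)=\nu((x,\infty))$ and
\[
F(t,x)=\E\exp\Big(-\int_0^{V-t}\mu_{t+u}\Psi(x-B_u)\,du\Big),\qquad 0\le t<V .
\]
This function is continuous, and it is nondecreasing in $x$. The value $F(0,x)$ is the probability that no trade after the opening one exceeds $X_0+x$. Hence, for $u\ge0$,
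\begin{equation}\label{eq:GF}
G_i(u)=\E\Big[\int F(0,u+e)\,\nu(de)\ \Big|\ \F_{i-1}\Big].
\end{equation}

\medskip\noindent\textit{Step 1: A bound on the killing density.} Let $\lambda=m/A$ and
\[
k(v,x)=\lambda\,\E\Big[\Psi(x-B_v)\exp\Big(-\lambda\int_0^v\Psi(x-B_u)\,du\Big)\Big].
\]
The integrand is the derivative of minus the exponential, so $\int_0^\infty k(v,x)\,dv\le1$. Dropping the first $v-u$ units of time from the exponent gives $k(v,x)\le\E\,k(u,x-B_{v-u})$. For $u\le v/2$, the density of $B_{v-u}$ is at most $\sqrt2$ times that of $B_v$. Averaging over $u\in(0,v/2)$ therefore yields $k(v,x)\le2\sqrt2/v$.

The function $k$ is $\F_{i-1}$-measurable. Use the integral bound on $\{V<1/A\}$ and the pointwise bound on its complement. Assumption \ref{a2}(ii) then gives
\begin{equation}\label{eq:kbound}
\E[k(V,x)\mid\F_{i-1}]\le K\qquad\text{for all }x.
\end{equation}

\medskip\noindent\textit{Step 2: A differential equation.} Write $I_v=\int_0^v\mu_u\Psi(x-B_u)\,du$. The exponent defining $F(t,x)$ differs from $I_{V-t}$ by at most $Amt\int_0^{V-t}\Psi(x-B_u)\,du$. This is at most $A^2t$ times the smaller of the two exponents. Since $ze^{-z}\le1$, it follows that $|F(t,x)-\E e^{-I_{V-t}}|\le A^2t$. Also,
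\[
0\le\E e^{-I_{V-t}}-\E e^{-I_V}=\int_{V-t}^V\E\big[\mu_v\Psi(x-B_v)e^{-I_v}\big]dv\le A^2\int_{V-t}^Vk(v,x)\,dv .
\]
Thus
\begin{equation}\label{eq:timelip}
|F(t,x)-F(0,x)|\le A^2t+A^2\int_{V-t}^Vk(v,x)\,dv .
\end{equation}
By the Markov property,
\[
F(0,x)=\E F(t,x-B_t)-\E\big[(1-e^{-I_t})F(t,x-B_t)\big].
\]
Subtract $F(t,x)$, integrate against a smooth test function $\varphi$ with compact support, divide by $t$, and let $t\downarrow0$. As $\Psi$ is continuous almost everywhere,
\[
\lim_{t\downarrow0}\frac1t\int\varphi(x)\big(F(0,x)-F(t,x)\big)dx=\int\Big(\frac12\varphi''(x)-\mu_0\Psi(x)\varphi(x)\Big)F(0,x)\,dx .
\]
The function $k$ is continuous in $v>0$. So \eqref{eq:timelip} implies, in the sense of distributions,
\begin{equation}\label{eq:ode}
\big|\tfrac12\partial_x^2F(0,x)-\mu_0\Psi(x)F(0,x)\big|\le A^2\big(1+k(V,x)\big).
\end{equation}
If $\mu$ is constant, then $F(t,x)\ge F(0,x)$, and the expression inside the absolute value is nonpositive.

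\medskip\noindent\textit{Step 3: The size of $F$ near $s/2$.} Suppose that $V\le A$ and $x\ge s/2-m^{-1/2}$. Then $\Psi(x-B_u)=0$ whenever $B_u\le-m^{-1/2}$. Consider the event that $B_{1/m}\le-2m^{-1/2}$ and that $B$ stays below $-m^{-1/2}$ on $[1/m,A]$. By the reflection principle, it has probability at least $K^{-1}m^{-1/2}$. On this event $I_V\le A$. Therefore
\begin{equation}\label{eq:Flow}
F(0,x)\ge K^{-1}m^{-1/2}\qquad\text{if }V\le A\text{ and }x\ge s/2-m^{-1/2}.
\end{equation}
In the other direction, $\Psi(s/2-B_u)\ge A^{-1}\one\{B_u>0\}$. Hence \eqref{eq:arcsine} gives $F(0,s/2)\le K(mV)^{-1/2}$ for every $V$.

\medskip\noindent\textit{Step 4: Conclusion.} By \eqref{eq:GF}, $G_i(0)$ lies between $1/A$ and $1$ times $\E[F(0,s/2)\mid\F_{i-1}]$. Assumption \ref{a2}(ii) gives $\E[V^{-1/2}\mid\F_{i-1}]\le K$, so the bounds on $G_i(0)$ follow from Step 3.

Next, \eqref{eq:GF}, \eqref{eq:kbound} and \eqref{eq:ode} give $G_i''=S_i+R_i$ with $|R_i|\le K$ and
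\[
S_i(u)=2\,\E\Big[\mu_0\int\Psi(u+e)F(0,u+e)\,\nu(de)\ \Big|\ \F_{i-1}\Big]\in[0,2Am].
\]
If $u\ge s$, then $u+e\ge s/2$ and $\Psi(u+e)=0$. If $s-m^{-1/2}<u<s$, keep only the atom $e=-s/2$. There $\Psi(u+e)\ge1/A$, and \eqref{eq:Flow} gives $S_i(u)\ge K^{-1}\sqrt m$. This proves (ii), and (iii) follows from the last sentence of Step 2.

Finally, $G_i''$ is bounded and $G_i''\ge-K$. Hence $G_i'$ is Lipschitz, and $1\ge G_i(u+1)-G_i(u)\ge G_i'(u)-K$. This completes (i). \qed

\subsection{Proof of Proposition \ref{p:const}}

Put $m'=\min\{m,n^2\}$, so that $\delta:=\delta_{n,m}=(nm')^{-1/3}$. Define
\[
\zeta(\eta)=\eta\min\{1,\eta\sqrt{m'}\},\qquad \rho(\eta)=\sqrt{\eta/n}+\eta^2,\qquad \theta(\eta)=\sqrt{\zeta(\eta)\rho(\eta)} .
\]

\medskip\noindent\textit{Step 1: The threshold.} By Proposition \ref{p:wick}(i), $\sum_iG_i(0)$ lies between $K^{-1}n/\sqrt m$ and $Kn/\sqrt m$. The martingale $N_0-\sum_iG_i(0)$ has variance at most $Kn/\sqrt m$.

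Markov's inequality shows that $(N_0+1)\sqrt{m'}/n$ is bounded above in probability. It is also bounded below in probability. This is trivial when $n/\sqrt{m'}$ is bounded. When $n/\sqrt{m'}$ is large, we have $m'=m$, and Chebyshev's inequality applies. So there is $C=C(\alpha,A)\ge1$ such that, with probability at least $1-\alpha/2$,
\begin{equation}\label{eq:thr}
\theta(\eta)/C\le\widehat\theta(\eta)\le C\theta(\eta)\qquad\text{for all }\eta>0 .
\end{equation}

\medskip\noindent\textit{Step 2: The conditional means.} Let $L_0>1$ be a large constant, and consider scales $L_0\delta\le\eta\le\eta_0$. Since $\delta\ge1/n$,
\begin{equation}\label{eq:snr}
\frac{\zeta(\eta)}{\sqrt{\eta/n}}=\min\big\{\sqrt{n\eta},(\eta/\delta)^{3/2}\big\}\ge\sqrt{\eta/\delta},\qquad
\frac{\zeta(\eta)}{\eta^2}\ge\min\{n^{1/4},\sqrt{m'}\}.
\end{equation}
By taking $L_0$ and then $n_0$ large, we can make $\zeta/\rho$ as large as we wish at all these scales. In particular, $\theta\le\zeta\le\eta$.

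For $t\ge0$, the average of the conditional means of the summands in $\widehat D(t,\eta)$ is
\[
D(t,\eta)=\frac1n\sum_{i=1}^n\int\big(\eta-|u-t-\eta|\big)_+G_i''(u)\,du .
\]
If $t\ge s$, Proposition \ref{p:wick}(ii) gives $D(t,\eta)\le K\eta^2$. If $\eta/2\le s-t<\eta$, the weight in the integral is at least $\eta/4$ on the interval of length $\min\{m^{-1/2},\eta/4\}$ that ends at $s$. In that case $D(t,\eta)\ge K^{-1}\zeta(\eta)-K\eta^2$. As $\zeta/\rho$ is large, we conclude that
\begin{equation}\label{eq:sep}
D(t,\eta)\le\frac{\theta(\eta)}{2C}\ \text{ if }t\ge s,\qquad D(t,\eta)\ge2C\theta(\eta)\ \text{ if }\frac\eta2\le s-t<\eta .
\end{equation}

\medskip\noindent\textit{Step 3: The deviations.} The quantity $n(\widehat D-D)$ is a sum of martingale differences bounded by $2$. By Proposition \ref{p:wick}(i), their conditional variances add up to at most $v=Kn\eta$. The inequality of \citet{freedman} bounds the probability that such a sum exceeds $x$ in absolute value by $2\exp(-x^2/(2v+4x))$. By \eqref{eq:snr}, $n\theta^2/\eta\ge\sqrt{\eta/\delta}$. Hence, for some $c_1=c_1(\alpha,A)>0$,
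\begin{equation}\label{eq:dev}
\Prob\Big(|\widehat D(t,\eta)-D(t,\eta)|>\frac{\theta(\eta)}{2C}\Big)\le2\exp\big(-c_1\sqrt{\eta/\delta}\big).
\end{equation}

Let $j^*$ be the last index with $\eta_{j^*}\ge L_0\delta$. It exists for large $n$, because $\eta_0/\delta\ge n^{1/12}$, and $j^*<J$. Apply \eqref{eq:dev} to the at most $2n^{1/4}+1$ candidates of step $0$. For each $1\le j\le j^*$, apply it also to the at most $11$ nonnegative multiples of $\eta_j/2$ in $[s-3\eta_j,s+2\eta_j]$. The probabilities add up to at most $\alpha/2$ if $L_0$ and $n_0$ are large. From now on, assume that \eqref{eq:thr} holds and that none of these deviations occurs.

\medskip\noindent\textit{Step 4: The search.} I show by induction that $t_j\le s<t_j+\eta_j$ for $j\le j^*$. Either $j=0$, or the induction hypothesis places all candidates of step $j$ in $[s-3\eta_j,s+2\eta_j]$. In both cases Step 3 covers every candidate. By \eqref{eq:sep}, no candidate $t\ge s$ is active.

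If $s\ge\eta_j/2$, let $t^*$ be the multiple of $\eta_j/2$ with $\eta_j/2\le s-t^*<\eta_j$. It is a candidate, and it is active by \eqref{eq:sep}. Therefore $t^*\le t_j<s$. If $s<\eta_j/2$, then the smallest candidate is $0$ and no positive candidate is active, so $t_j=0$. This proves the claim.

Each later step moves the estimate by at most $2\eta_j$. Hence $|\widehat s-s|\le3\eta_{j^*}\le6L_0\delta$. \qed

\subsection{Proof of Proposition \ref{p:vary}}

Fix a day, and write $s=s_i$ and $\kappa=y+m^{-1/2}$. Put $z=y+\epsilon_0-s/2$, which lies in $[0,y]$. Let $\tau$ be the first time at which a trade prints more than $y$ above the open. Then $\{h_i\le y\}=\{\tau>V\}$ and $B_\tau>z$.

\medskip\noindent\textit{Step 1: The time $\tau$.} Trades at the ask arrive with intensity at least $\lambda=m/A^2$. By thinning, on an extended space they contain a Poisson process of rate $\lambda$ that is independent of $B$ and $\G_0$. Let $\tau'$ be its first point at which $B>z$. Then $\tau\le\tau'$.

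Either $B$ does not reach $z$ by time $v/2$, or \eqref{eq:arcsine} applies from the time at which it does. Hence
\begin{equation}\label{eq:tau}
\Prob(\tau>v\mid\G_0)\le K\kappa/\sqrt v,\qquad \Prob(\tau>V\mid\F_{i-1})\le K\kappa ,
\end{equation}
where the second bound uses $V\ge V_-$.

The process $\cosh(\sqrt{2\lambda}(B_t-z)_+)\one\{t<\tau'\}$ is a nonnegative local martingale that starts at one. So $B$ reaches $z+x$ before $\tau'$ with probability at most $1/\cosh(\sqrt{2\lambda}\,x)$. It follows that $\E[B_\tau-z\mid\G_0]\le Km^{-1/2}$.

\medskip\noindent\textit{Step 2: The last trade.} Let $\omega=|B_V-B_{T_N}|$. Then $\omega^6$ is at most the sum, over $j\le N$, of $\sup_{T_j\le t\le T_{j+1}}|B_t-B_{T_j}|^6$. Given $\G_{T_j}$, the gap $T_{j+1}-T_j$ is dominated by an exponential variable with rate $m/A$. The Burkholder--Davis--Gundy inequality thus gives
\[
\E[\omega^6\mid\F_{i-1}]\le Km^{-3}\,\E[N+1\mid\F_{i-1}]\le Km^{-2}.
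\]
By H\"older's inequality and \eqref{eq:tau}, for $p\le4$,
\begin{equation}\label{eq:omega}
\E[\omega^p\one\{\tau>V\}\mid\F_{i-1}]\le Km^{-p/3}\kappa^{1-p/6}.
\end{equation}
For $p=1$, Young's inequality bounds this by $K(m^{-1/2}+\kappa^{5/2})$. For $p\in\{2,4\}$, it is at most $K\kappa$.

\medskip\noindent\textit{Step 3: The moments.} We have
\begin{equation}\label{eq:decomp}
y-r_i=(z-B_V)+(s/2-\epsilon_N)+(B_V-B_{T_N}).
\end{equation}
Given $\G_0$, the stopping time $V\wedge\tau$ is bounded by $V_+$. Optional stopping and Step 1 give
\[
\E[(z-B_V)\one\{\tau>V\}\mid\G_0]=z+\E[(B_\tau-z)\one\{\tau\le V\}\mid\G_0]=z+O(m^{-1/2}).
\]
Moreover, $\E[z\mid\F_{i-1}]=y-s/2$. The second term in \eqref{eq:decomp} lies in $[0,s]$, so by \eqref{eq:tau} it contributes at most $K\kappa^2$. The third term is controlled by \eqref{eq:omega}. This proves the first bound in \eqref{eq:moments}.

For $p\in\{2,4\}$, the Burkholder--Davis--Gundy inequality and \eqref{eq:tau} give
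\[
\E[|z-B_{V\wedge\tau}|^p\mid\G_0]\le Ky^p+K\,\E[(V_+\wedge\tau)^{p/2}\mid\G_0]\le K\kappa\big(1+V_+^{(p-1)/2}\big).
\]
Together with \eqref{eq:omega} and \eqref{eq:decomp}, this proves the second bound.

Orthogonality of martingale differences now yields $\E|\widetilde s-\bar s_n|\le K(\sqrt{\kappa/n}+y^2+m^{-1/2})$. The last claim follows because $\sqrt{m^{-1/2}/n}\le m^{-1/2}+1/n$ and $1/n\le\sqrt{y/n}$. \qed

\subsection{Proof of Proposition \ref{p:inf}}

For (i), Proposition \ref{p:wick}(ii) and (iii) show that $G_i$ is concave on $[s_0,\infty)$. Given the past, and given that $h_i$ falls in $(s_0,s_0+2\eta]$, it therefore falls in the upper half with probability at most $1/2$. Thus $Z$ is a sum of $k$ indicators, with missing ones set to zero, each of which has conditional probability at most $1/2$ given its predecessors. Coupling these with independent fair coins proves the claim.

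For (ii), the rate conditions imply that $m^{-1/2}=o(y)$ and that $y^2+m^{-1/2}=o(\sqrt{y/n})$. By \eqref{eq:moments}, the bias is negligible, the conditional means are $O(y)$, and $(ny)^{-2}\sum_i\E\xi_i^4\le K/(ny)\to0$. The last bound is Lyapunov's condition for the martingale central limit theorem. It also shows that $(ny)^{-1}\sum_i\xi_i^2$ has the same limit as $(ny)^{-1}\sum_i\E[\xi_i^2\mid\F_{i-1}]$. Slutsky's lemma completes the proof. \qed

\subsection{Proof of Proposition \ref{p:lower}}

Let $P_s$ be the law of $(h,\ell,r)$ when $\mu\equiv m$, the errors are $\pm s/2$ with equal probabilities, and $V$ is an independent exponential variable with mean $2$. Independent days of this kind satisfy Assumptions \ref{a1} and \ref{a2}. They also satisfy Assumption \ref{a3} if $s\le y$. Write $H^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$.

\begin{lemma}\label{l:hell}
For $s\in(0,1]$ and $m\ge1$, we have $H^2(P_s,P_0)\le K\min\{s,\,s^3m\}$.
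\end{lemma}

\begin{proof}
Put $a=\sqrt{2m+1}$. After each trade, the day ends without a further trade with probability $a^{-2}$. The trade prices form a symmetric random walk of geometric length plus independent symmetric errors. Their law is invariant under reflection and time reversal.

Measure prices from the low. The high, the open and the close are then
\[
w=h-\ell,\qquad u=-\ell,\qquad v=r-\ell .
\]
By the two symmetries, each of the four \emph{distances} $u$, $w-u$, $v$ and $w-v$ has the law of $h$. By Proposition \ref{p:wick}(i), under both $P_s$ and $P_0$ each has an atom of size at most $Km^{-1/2}$ at zero and a density bounded by $K$ elsewhere.

\medskip\noindent\textit{Step 1: The likelihood.} The event $N=0$ has the same probability under both laws and contributes nothing. On its complement, reveal whether the high precedes the low. This can only increase the Hellinger distance. By symmetry it suffices to treat the case in which it does, so that $0<u\le w$ and $0\le v<w$.

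Let $g_s(x,x')$ be the Green function of Brownian motion killed at rate $\frac12+m\Prob(x+\epsilon\notin[0,w])$. Start from a trade with efficient price $x$. Then $m\,g_s(x,x')\,dx'$ is the expected number of later trades of the day that have efficient price in $dx'$ and are such that all trades in between print in $[0,w]$. Split the day at the high and at the low. For $u<w$ and $v>0$, the density of $(u,v,w)$ is
\begin{equation}\label{eq:lik}
f_s=a^{-2}\,\E\big[m g_s(u-e_0,w-e_1)\cdot m g_s(w-e_1,-e_2)\cdot m g_s(-e_2,v-e_3)\big],
\end{equation}
where the $e_j$ are independent copies of $\epsilon$. On the face $u=w$ the open is the high, and the first factor inside the expectation is omitted. On the face $v=0$ the close is the low, and the last factor is omitted. On these faces, densities refer to Lebesgue measure in the remaining coordinates.

\medskip\noindent\textit{Step 2: The boundary solution.} Let $\phi$ be the positive solution of
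\[
\phi''=\big(1+2m\,\Prob(x+\epsilon<0)\big)\phi
\]
that vanishes at $-\infty$. The ratio $\psi=\phi/\phi'$ equals $1/a$ for $x\le-s/2$. On $(-s/2,s/2)$ it solves $\psi'=1-(1+m)\psi^2$, so it stays in $[1/a,(1+m)^{-1/2}]$. We may therefore normalize $\phi$ so that $\phi(x)=\sinh(x+b_s)$ for $x\ge s/2$. Here $\tanh(s/2+b_s)=\psi(s/2)$ and, in particular, $\tanh b_0=1/a$. It follows that $b_0\le s/2+b_s\le Km^{-1/2}$.

On $(-s/2,s/2)$ we have $0\le\psi-1/a\le s$, and hence $\psi'=m/a^2+O(s\sqrt m)$. The derivative of $\tanh^{-1}$ at $1/a$ is $a^2/(2m)$. Thus $s/2+b_s=b_0+s/2+O(s^2\sqrt m)$. Combining the two estimates,
\begin{equation}\label{eq:b}
b_s\ge b_0-s/2,\qquad |b_s-b_0|\le K\min\{s,\,s^2\sqrt m\}.
\end{equation}

The function $\phi'^2-(1+2m\,\Prob(x+\epsilon<0))\phi^2$ is piecewise constant. It equals $0$ on the far left and $1$ on the far right, and it jumps by $m\phi(\pm s/2)^2$ at $\pm s/2$. Therefore
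\begin{equation}\label{eq:energy}
2m\,\E\phi(\epsilon)^2=1 .
\end{equation}
Put $\chi_s=\E\phi(\epsilon)$. Since $0\le\phi'/\phi\le a$, the variance of $\phi(\epsilon)$ is $O(s^2m)\,\E\phi(\epsilon)^2$ when $s\sqrt m\le1$. In that case \eqref{eq:energy} gives $\chi_s/\chi_0=1+O(s^2m)$.

\medskip\noindent\textit{Step 3: The regular set.} Let $\mathcal R$ be the set on which none of the four distances lies in $(0,2s)$. On $\mathcal R$ we have $w\ge2s$. The increasing solution associated with $g_s$ equals $\phi$ on $(-\infty,w-s/2]$, and the decreasing one equals $\phi(w-\cdot)$ on $[s/2,\infty)$. Their Wronskian is $\sinh(w+2b_s)$. Hence
\[
g_s(x,x')=\frac{2\phi(x)\phi(w-x')}{\sinh(w+2b_s)}\qquad\text{for } x\le x',\quad x\le w-s/2,\quad x'\ge s/2 .
\]
On $\mathcal R$, this formula and the symmetry of $g_s$ cover every factor in \eqref{eq:lik}. Using \eqref{eq:energy}, we obtain
\[
f_s=\frac{2m}{a^2}\,\frac{U_s(u)\,U_s(w-v)}{\sinh(w+2b_s)},\qquad
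U_s(x)=\begin{cases}\dfrac{\cosh(s/2)\sinh(x+b_s)}{\sinh(w+2b_s)},&x<w,\\[2ex] \chi_s,&x=w.\end{cases}
\]
The same formula holds with $s=0$.

Put $Q=1+(u+m^{-1/2})^{-1}+(w-v+m^{-1/2})^{-1}$. Each of $u$, $w-v$ and $w$ is at least $2s$ on $\mathcal R$. By \eqref{eq:b}, replacing $b_0$ with $b_s$ changes the logarithm of each hyperbolic sine by at most $K|b_s-b_0|Q$, and this quantity is bounded on $\mathcal R$. Consequently,
\begin{equation}\label{eq:ratio}
|f_s/f_0-1|\le K\big(s^2+|b_s-b_0|\,Q+s^2m\,\one\{u=w\text{ or }v=0\}\big)\quad\text{on }\mathcal R .
\end{equation}
On the faces, this bound is asserted only for $s\sqrt m\le1$. Since the distances have bounded densities,
\begin{equation}\label{eq:Q}
\int_{\mathcal R}Q^2f_0\le K\min\{1/s,\sqrt m\}.
\end{equation}

\medskip\noindent\textit{Step 4: The case $s\sqrt m>1$.} The faces and the complement of $\mathcal R$ have probability at most $K(s+m^{-1/2})\le Ks$ under both laws. Elsewhere, use $|\sqrt x-1|\le|x-1|$ together with \eqref{eq:b}, \eqref{eq:ratio} and \eqref{eq:Q}. The contribution is at most $K(s^4+s^2/s)$. Hence $H^2(P_s,P_0)\le Ks$.

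\medskip\noindent\textit{Step 5: The case $s\sqrt m\le1$.} The faces have probability at most $Km^{-1/2}$. By the same three estimates, $\mathcal R$ contributes at most
\[
K\big(s^4+s^4m\sqrt m+s^4m^2/\sqrt m\big)\le Ks^3m .
\]
The complement of $\mathcal R$ has probability at most $Ks$. It therefore suffices to prove that $|\log(f_s/f_0)|\le Kas$ everywhere.

For an interval $I=[p,q]$, let $g^I$ be the Green function for the killing rate $\frac12+m\one\{x\notin I\}$. For $p\le x\le x'\le q$,
\[
g^I(x,x')=\frac{2\sinh(x-p+b_0)\sinh(q-x'+b_0)}{\sinh(q-p+2b_0)} .
\]
Outside $I$, the function decays exponentially at rate $a$ away from the diagonal. Since $\coth b_0=a$, the function $\log g^I$ is $a$-Lipschitz in each argument on the whole line. The logarithm of the displayed expression is also $a$-Lipschitz in each of $x-p$, $q-x'$ and $q-p$.

Let $I_+$ and $I_-$ be centered at $w/2$, with lengths $w+s$ and $(w-s)_+$. Comparing killing rates gives $g^{I_-}\le g_s\le g^{I_+}$, while $g_0=g^{[0,w]}$. Move the arguments in \eqref{eq:lik} to the nearest points of $I_\pm$ and apply the Lipschitz bounds. Each factor is then within a multiple $e^{\pm Kas}$ of its value at $s=0$. This proves the claim, and $H^2(P_s,P_0)\le Ks^3m$ follows.
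\end{proof}

I now prove the proposition by the two-point method; see \citet[Chapter 2]{tsybakov}. Total variation distance is at most $H$, and $H^2$ is subadditive over products. If two laws are within total variation distance $1/4$, every test between them errs with probability at least $3/8$ under one of them.

Choose the initial price and the overnight returns to be independent centered Gaussian variables with standard deviation $\varsigma$. Given all within-day variables, the first open and the gaps between each close and the next open are independent Gaussian variables. Their means have bounded first moments. Replacing these means with zero changes the law of the sample by at most $Kn/\varsigma$ in total variation. For large $\varsigma$, it is thus enough to compare the laws of the $n$ independent vectors $(h_i,\ell_i,r_i)$. Below, $c_0$ is a small positive constant.

For (i), compare $s=0$ with $s=c_0\delta_{n,m}$. Lemma \ref{l:hell} gives
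\[
nH^2(P_s,P_0)\le Kn\min\{c_0\delta_{n,m},\,c_0^3\delta_{n,m}^3m\}\le Kc_0 ,
\]
which proves the claim.

For (ii), draw the spreads independently before each day, with $s_i=y$ with probability $\pi$ and $s_i=0$ otherwise. A day then has law $P^{\pi}=(1-\pi)P_0+\pi P_y$. Put $d=c_0/\sqrt{ny}\le1/2$. By Lemma \ref{l:hell},
\[
nH^2(P^{1/2+d},P^{1/2})\le nd^2\int\frac{(dP_y-dP_0)^2}{dP^{1/2}}\le4nd^2H^2(P_y,P_0)\le Kc_0^2 .
\]
The two values of $\pi y$ differ by $c_0\sqrt{y/n}$. The standard deviation of $\bar s_n-\pi y$ is at most $y/\sqrt n$, which is $o(\sqrt{y/n})$. The claim follows by Chebyshev's inequality.

For (iii), take $V=1$ and $\mu\equiv m$ with the same errors, and reveal $T_N$. The event $T_N<1/2$ has probability $e^{-m/2}\le n^{-2}$. Given $T_N=t\ge1/2$, the return is the sum of an $\mathcal N(0,t)$ variable and an independent symmetric variable $e$ with $|e|\le s$. Its chi-square divergence from $\mathcal N(0,t)$ is $\E\cosh(ee'/t)-1\le Ks^4$, where $e'$ is an independent copy of $e$. The squared Hellinger distance for the whole sample is therefore at most $Kns^4+2/n$. Taking $s=c_0n^{-1/4}$ completes the proof. \qed

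\end{document}
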